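\documentclass[12pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\step}[1]{\par\medskip\noindent{\bf #1.}\quad}
\newcommand{\R}{\mathbb R}
\newcommand{\cA}{\mathcal A}\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}\newcommand{\cW}{\mathcal W}
\newcommand{\cX}{\mathcal X}\newcommand{\cY}{\mathcal Y}
\newcommand{\fa}{\mathfrak a}\newcommand{\fb}{\mathfrak b}
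\newcommand{\tO}{\tau_\Omega}\newcommand{\tG}{\tau_\Gamma}
\newcommand{\iO}{\int_\Omega}\newcommand{\iG}{\int_\Gamma}
\newcommand{\rb}{\overline\rho}\newcommand{\rh}{\widehat\rho}
\newcommand{\uh}{\widehat u}\newcommand{\bu}{\mathbf u}
\newcommand{\eps}{\varepsilon}\newcommand{\ii}{\mathrm i}
\DeclareMathOperator{\mean}{mean}\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{Exact velocity controllability of a viscous\\
Cahn--Hilliard system with convection\\
and dynamic boundary conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We determine which states of a binary mixture can be produced by stirring alone.
The model is the three-dimensional convective viscous Cahn--Hilliard system with
logarithmic potentials and dynamic boundary conditions, and the only control is a
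smooth solenoidal velocity in the bulk. If the bulk and surface viscosities differ,
then every nonconstant state can be steered exactly, in any given time, to every
nonconstant state of the same mass that meets the necessary compatibility
conditions. On its way, the solution can be kept uniformly close to any continuous
mass-preserving evolution with values in $[-1,1]$ that joins the two states.
If the viscosities coincide, then one obstruction remains: the reachable states
are, up to the bounding sphere, the compatible states in a ball of an $H^1$ norm,
whose radius is given by a scalar differential inequality. No smallness, symmetry
or genericity is assumed. The proof rests on the commutators of the control
operators, which span a dense subspace of a hyperplane and can be inverted there
at polynomial cost.
\end{abstract}

\section{Introduction}

Consider a container $\Omega\subset\R^3$, which is a bounded domain with boundary
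$\Gamma$ of class $C^\infty$ and outer unit normal $\nu$. The symbols
$\nabla_\Gamma$ and $\Delta_\Gamma$ stand for the surface gradient and the
Laplace--Beltrami operator. Given $T>0$, we write $Q:=\Omega\times(0,T)$ and
$\Sigma:=\Gamma\times(0,T)$. The subject of this paper is the following exact
controllability problem.

\medskip\noindent
{\bf (EC)}\quad Given two states $\rho_0$ and $\rho_1$, find a velocity $u$ with
$\dv u=0$ in $Q$ and $u\cdot\nu=0$ on $\Sigma$ such that the solution to
\begin{align}
&\partial_t\rho+\nabla\rho\cdot u-\Delta\mu=0 &&\text{in }Q,\label{s1}\\
&\tO\partial_t\rho-\Delta\rho+f'(\rho)=\mu &&\text{in }Q,\label{s2}\\
&\partial_t\rho_\Gamma+\partial_\nu\mu-\Delta_\Gamma\mu_\Gamma=0,
 \quad \mu_\Gamma=\mu_{|\Sigma} &&\text{on }\Sigma,\label{s3}\\
&\tG\partial_t\rho_\Gamma+\partial_\nu\rho-\Delta_\Gamma\rho_\Gamma
 +f_\Gamma'(\rho_\Gamma)=\mu_\Gamma,\quad \rho_\Gamma=\rho_{|\Sigma}
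 &&\text{on }\Sigma,\label{s4}\\
&\rho(0)=\rho_0 &&\text{in }\overline\Omega\label{s5}
\end{align}
satisfies $\rho(T)=\rho_1$ in $\overline\Omega$.

\medskip
Here $\rho$ is the order parameter of a mixture that separates both in the
container and on its wall, $\mu$ is the chemical potential, and $\tO,\tG>0$ are
viscosity coefficients. The boundary conditions go back, in the nonviscous case,
to \cite{GMS}. They conserve the total mass $\iO\rho+\iG\rho_\Gamma$. The main
example for $f$ and $f_\Gamma$ is
\begin{equation}\label{flog}
c_1\bigl((1+r)\ln(1+r)+(1-r)\ln(1-r)\bigr)-c_2r^2,\qquad r\in(-1,1),
\end{equation}
where $c_1>0$ and $c_2\in\R$ may be different for the two potentials.

Colli, Gilardi and Sprekels proved the well-posedness of \eqref{s1}--\eqref{s5}
in \cite{CGS1}. In \cite{CGS2} they used $u$ to bring $\rho$ close to a desired
evolution and to a desired final state, and they obtained optimal controls and
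first-order optimality conditions. Their analysis was extended to double obstacle
potentials in \cite{CGS3} and to the nonviscous system in \cite{GS}; for nonlocal
models, see \cite{PS,RS}. These works describe the best velocity in a bounded set,
but do not say which targets can be attained or approached.

Controllability results are known for other kinds of actuation. Additive controls
for the Cahn--Hilliard equation are treated in \cite{HMT}, and feedback
stabilization in \cite{BCGM}. Controls that multiply the state are studied in
\cite{ACU,DPU} and, for fourth-order equations on the circle, in \cite{MM}.
In \cite{DL}, the Fokker--Planck equation is locally controlled to trajectories by
a drift that need not be solenoidal. We have not found (EC) in the literature,
either in local or in approximate form.

The difficulty of (EC) comes from incompressibility. The control term is
orthogonal to every function of $\rho$, it vanishes at the critical points of
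$\rho$, and it is absent from the surface equations. Linearization does not
suffice: along a radial solution in a ball with $u=0$, the whole radial part of
the linearized state is uncontrollable. Nevertheless, we prove the following for
every nonconstant initial state and every $T>0$.
\begin{itemize}
\item If $\tO\ne\tG$, then (EC) has a smooth solution for every nonconstant
compatible state $\rho_1$ of the right mass. At the same time, $\rho$ can follow any
prescribed continuous mass-preserving evolution from $\rho_0$ to $\rho_1$ with
values in $[-1,1]$, up to an arbitrarily small uniform error
(Theorem~\ref{Main1}).
\item If $\tO=\tG=\tau$, let $m$ be the mean value of $\rho_0$ and put
\begin{equation}\label{defI}
\cI(\rho):=\frac12\iO\bigl(|\rho-m|^2+\tau|\nabla\rho|^2\bigr)
+\frac12\iG\bigl(|\rho_\Gamma-m|^2+\tau|\nabla_\Gamma\rho_\Gamma|^2\bigr).
\end{equation}
There is a threshold $R(T)$, given by a scalar differential inequality, such that
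a state $\rho_1$ as above is reachable if $\cI(\rho_1)<R(T)$ and is not reachable
if $\cI(\rho_1)>R(T)$ (Theorem~\ref{Main2}).
\end{itemize}
Compatibility (Definition~\ref{Compat}) is necessary for smooth velocities. It
holds for all equilibria, stable or not, and for the final value of every solution
driven by a smooth velocity. For $\tO\ne\tG$, we also find the limiting optimal
value of the order parameter tracking problem of \cite{CGS2} when the control is
unconstrained and its cost tends to zero (Corollary~\ref{Cheap}).

The mechanism is the bulk viscosity. Once $\mu$ is eliminated, the velocity acts
through operators of the form $(1-\tO\Delta)^{-1}u\cdot\nabla$. Unlike transport
operators, these are not closed under commutation, and their commutators generate
all directions but one. A single scalar balance law survives. It restricts the
final state if $\tO=\tG$, whereas it is nonholonomic if $\tO\ne\tG$. Our velocities
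act in the whole container and may be very large. We make no claim for $\tO=0$,
or for models with a material derivative in \eqref{s2}.

Several of our tools are classical. Commutators are produced by fast oscillations
as in \cite{KJ,Liu}; for related techniques in infinite dimensions, see
\cite{AS,Coron}. The notion of subsolution is borrowed from convex integration
\cite{DS}. Exactness is obtained on a dyadic sequence of time intervals, in the
spirit of \cite{ACU,LR}, together with a shooting argument of Wa\.zewski type.
A quantitative version of an approximate construction is also used to obtain
exact controllability in the recent work \cite{NS} on the Navier--Stokes equations.

Section~\ref{STATE} contains the assumptions and an abstract form of the state
system. The commutators are analyzed in Section~\ref{COMM}. In
Section~\ref{TRACK} we show that every strict subsolution of the balance law can
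be tracked approximately, and in Section~\ref{EXACT} that its final value, if
compatible, can be attained exactly. The main theorems follow in
Section~\ref{MAIN}.

Throughout, $\|\cdot\|_p$ is an $L^p$ norm, a prime on a function of time is the
time derivative, and $[K,L]:=KL-LK$. The letters $c,C$ denote positive constants
that may change from line to line.

\section{General assumptions and the state system}\label{STATE}

We use the following spaces of pairs $y=(y_\Omega,y_\Gamma)$:
\begin{align*}
&\cH:=L^2(\Omega)\times L^2(\Gamma), &&\cY:=H^1(\Omega)\times H^1(\Gamma),\\
&\cV:=\{y\in\cY:\ y_\Gamma=y_{\Omega|\Gamma}\},
&&\cW:=\cV\cap\bigl(H^2(\Omega)\times H^2(\Gamma)\bigr).
\end{align*}
Elements of $\cV$ are identified with their first components, and
$\langle\cdot,\cdot\rangle$ is the standard inner product of $\cH$. We set
$\mean y:=\langle y,1\rangle/\langle1,1\rangle$ and $Py:=y-\mean y$. The subscript
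$0$, as in $\cH_0$, marks the subspace of elements with zero mean.

As in \cite{CGS2}, the control space $\cX$ consists of all
$u\in L^\infty(Q)^3\cap H^1(0,T;L^3(\Omega)^3)$ with $\dv u=0$ and $u\cdot\nu=0$.
We also put
\[
\cX_\infty:=\cX\cap C^\infty(\overline Q)^3,\qquad
\cD:=\{u\in C_c^\infty(\Omega)^3:\ \dv u=0\}.
\]
The following assumptions are in force in the whole paper.
\begin{description}
\item[(A1)] $\tO>0$ and $\tG>0$.
\item[(A2)] $f=f_1+f_2$ and $f_\Gamma=f_{\Gamma1}+f_{\Gamma2}$, where
$f_2,f_{\Gamma2}\in C^\infty[-1,1]$ and $f_1,f_{\Gamma1}\in C^\infty(-1,1)$ are
convex. Moreover, $f_1'(r)$ and $f_{\Gamma1}'(r)$ tend to $\pm\infty$ as
$r\to\pm1$, and $|f_1'|\le C(1+|f_{\Gamma1}'|)$.
\item[(A3)] $m\in(-1,1)$, and $\rho_0$ belongs to the set of states
\[
\cM:=\{\rho\in m+\cW_0:\ \|\rho\|_\infty<1,\ \rho\not\equiv m\}.
\]
\end{description}
The potentials \eqref{flog} satisfy (A2). We quote the following result from
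\cite[Sect.~2]{CGS1}; see also \cite[Sect.~2]{CGS2}.

\begin{theorem}\label{WP}
For every $u\in\cX$, the system \eqref{s1}--\eqref{s5} has a unique solution with
$\mu\in L^\infty(0,T;\cW)$ and $\rho\in W^{1,\infty}(0,T;\cH)\cap L^\infty(0,T;\cW)$.
It satisfies $\rho\in C^0(\overline Q)$ and $\max_{\overline Q}|\rho|<1$. The map
$u\mapsto\rho$ is locally Lipschitz continuous from $\cX$ into $L^\infty(0,T;\cW)$.
\end{theorem}

We now eliminate $\mu$. The form
$\fa(y,z):=\iO\nabla y\cdot\nabla z+\iG\nabla_\Gamma y\cdot\nabla_\Gamma z$ on
$\cV$ induces the self-adjoint operator
$\cA y=(-\Delta y,\partial_\nu y-\Delta_\Gamma y_\Gamma)$ in $\cH$, whose domain is
$\cW$ by \cite[Lem.~3.1]{CGS1}. Let $\cN:\cH_0\to\cW_0$ be its inverse on $\cH_0$,
and put
\[
\cT y:=(\tO y_\Omega,\tG y_\Gamma),\qquad
F(y):=\bigl(f'(y_\Omega),f_\Gamma'(y_\Gamma)\bigr),\qquad M:=P\cT+\cN .
\]
The operator $M$ is bounded, symmetric and coercive on $\cH_0$. From now on,
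$\cH_0$ carries the inner product $(y,z):=\langle My,z\rangle$ and the associated
norm $|y|$. We set
\[
A:=M^{-1}\cA,\qquad \Phi:=M^{-1}PF,\qquad E(t):=e^{-tA}\ \text{ on }\cH_0 .
\]
In $\cH_0$, the operator $A$ is self-adjoint and positive with compact inverse. Its
domain is $\cW_0$, and that of $A^{1/2}$ is $\cV_0$. For a bounded solenoidal field
$u$ that is tangential to $\Gamma$, and for $y\in\cH$, we define $K_uy\in\cH_0$ by
\begin{equation}\label{defK}
(K_uy,q)=\iO y_\Omega\,u\cdot\nabla\cN q\qquad\text{for all }q\in\cH_0 .
\end{equation}
Note that $K_u1=0$. The state equations say that $\mu=\cT\rho'+\cA\rho+F(\rho)$ and
$\langle\rho',v\rangle+\fa(\mu,v)=\iO\rho\,u\cdot\nabla v$ for $v\in\cV$. Taking
$v=1$ and $v=\cN q$, we obtain $\mean\rho=m$ and
\begin{equation}\label{abs}
\rho'+A\rho+\Phi(\rho)=K_u\rho .
\end{equation}
To keep the state away from $\pm1$, we use the (possibly infinite) norm
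\[
\|y\|_*:=\sup_{t\ge0}\|E(t)y\|_\infty\ \ge\ \|y\|_\infty,\qquad y\in\cH_0,
\]
in which $E(t)$ is a contraction. We fix $\theta:=1/10$.

\begin{lemma}\label{Basic}
The operators $M^{\pm1}$ are bounded in the norms of $\cY$ and of $L^\infty$.
Moreover, for $y\in\cH_0$ and $t>0$, whenever the right-hand sides are finite,
\begin{align}
&|A^\theta y|+\|\cA^\theta y\|_\cH\le C\|y\|_\cY,\label{frac}\\
&\|y\|_*\le C|y|^{1/4}|Ay|^{3/4},\qquad \|E(t)y\|_*\le Ct^{-3/4}|y|,\label{agmon}\\
&\|y\|_*\le\|y\|_\infty+C\|y\|_\cY.\label{maxpr}
\end{align}
Finally, for $y\in\cH$,
\begin{equation}\label{Kest}
\|K_uy\|_\cY\le C\|u\|_\infty\|y\|_\cH,\qquad\text{and}\qquad
\|K_uy\|_*\le C_u\|y\|_\infty\quad\text{if }u\in\cD .
\end{equation}
\end{lemma}

\begin{proof}
The first claim holds because $M-\cT$ is bounded from $\cH_0$ into $\cW$.

Let $y\in\cY_0$ with $\|y\|_\cY=1$, and let $\tilde y\in H^1(\Omega)$ be the
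harmonic extension of $y_\Gamma$. Let $\chi_r$ be a cutoff function that equals $1$
on $\Gamma$, is supported within distance $r$ of $\Gamma$, and satisfies
$|\nabla\chi_r|\le C/r$. Then
$y_r:=P(y_\Omega+\chi_r(\tilde y-y_\Omega),y_\Gamma)$ belongs to $\cV_0$, and
$\|y_r\|_\cV\le C/r$. Since $H^1(\Omega)\subset L^6(\Omega)$, we also have
$|y-y_r|\le Cr^{1/3}$. With $r=\Lambda^{-3/8}$, it follows that the spectral
projection of $y$ on $(\Lambda,\infty)$, for $A$ or for $\cA$, has norm at most
$C\Lambda^{-1/8}$. A dyadic summation gives \eqref{frac}. The estimates
\eqref{agmon} follow from Agmon's inequality.

The function $z:=E(\cdot)y$ solves $\cT z'+\cA z=\mean(\cT z')-\cN z'$. The
right-hand side is bounded in $L^\infty$ by $C|z'|$, and
$\int_0^\infty|z'|\,dt\le C|A^\theta y|$. Testing by $(\pm z-k(t))^+\in\cV$, where
$k(t):=\|y\|_\infty+C\int_0^t|z'|$, yields \eqref{maxpr}.

Finally, $z:=MK_uy$ is the element of $\cV_0$ with
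$\fa(z,v)=\iO y_\Omega u\cdot\nabla v$ for all $v\in\cV$. This gives the first bound
in \eqref{Kest}. Let $u\in\cD$, and let $z_1$ be the Newtonian potential of
$-\dv(y_\Omega u)$. It is locally in $H^1$, bounded by $C_u\|y\|_\infty$, and
harmonic outside $\supp u$. If $\chi\in C_c^\infty(\Omega)$ equals $1$ near
$\supp u$, then $\cA(z-\chi z_1)=(2\nabla\chi\cdot\nabla z_1+z_1\Delta\chi,0)$.
Hence $\|z\|_\infty\le C_u\|y\|_\infty$, and \eqref{maxpr} concludes the proof.
\end{proof}

For $u\in\cX$, the function $K_u\rho-\Phi(\rho)$ is continuous in $\cH$ and bounded
in $\cY$. By \eqref{frac} and Duhamel's formula,
$\rho\in C^0([0,T];\cW)\cap C^1([0,T];\cH)$. Since
$(K_u\rho,\cA\rho)=\iO\rho\,u\cdot\nabla\rho=0$, every solution obeys the
\emph{balance law}
\begin{equation}\label{balance}
\cE[\rho]:=(\rho',\cA\rho)+\Psi(\rho)=0,\qquad\text{where }
\Psi(\rho):=\|\cA\rho\|_\cH^2+\langle F(\rho),\cA\rho\rangle .
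\end{equation}
We next describe the admissible targets.

\begin{definition}\label{Compat}
A state $\rho_1\in\cM$ is \emph{compatible with} $\uh\in\cX_\infty$ if there are
$T_0<T$ and $\rh\in C^\infty([T_0,T];\cW)$, with values in $\cM$ and
$\rh(T)=\rho_1$, such that
\begin{equation}\label{flat}
|\rh\,'+A\rh+\Phi(\rh)-K_{\uh}\rh\,|(t)\le C_\ell(T-t)^\ell
\qquad\text{for every }\ell\in\mathbb N .
\end{equation}
It is \emph{compatible} if this holds for some $\uh$. The latter property does not
depend on $T$.
\end{definition}

\begin{remark}\label{RemCompat}
Condition \eqref{flat} only asks that \eqref{abs} have a formal Taylor series
solution through $\rho_1$. It is necessary for reachability with a velocity
$u\in\cX_\infty$. Indeed, the domain of $A^{7/8}$ embeds in $L^\infty$ by
\eqref{agmon}, so $(t,y)\mapsto K_{u(t)}y-\Phi(m+y)$ is a $C^\infty$ map into $\cH_0$
on the part of this domain where $\|m+y\|_\infty<1$. By \cite[Cor.~3.4.6]{Henry},
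solutions of such an equation are $C^\infty$ functions of $t>0$ with values in that
domain, and then, by \eqref{abs}, with values in $\cW$. Thus one may take
$\rh=\rho$. In particular, nonconstant equilibria are compatible with $\uh=0$. By
letting a state evolve freely for a short time, we see that the states compatible
with $\uh=0$ are dense in $\cM$.
\end{remark}

\begin{remark}
The constant state must be excluded in general. If $f'(m)=f_\Gamma'(m)$, then every
solution satisfies $|\rho'+A\rho|\le C|\rho-m|$. By forward and backward uniqueness
\cite{LM}, the state $m$ can then be neither left nor reached.
\end{remark}

\section{Commutators of the control operators}\label{COMM}

For $g\in L^2(\Omega)$, let $Gg:=\tO^{-1}(\cA+\cT^{-1})^{-1}(g,0)\in\cW$. Thus
$z=Gg$ solves
\begin{equation}\label{defG}
z-\tO\Delta z=g\ \text{ in }\Omega,\qquad
z+\tG(\partial_\nu z-\Delta_\Gamma z)=0\ \text{ on }\Gamma .
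\end{equation}
The operator $G$ is symmetric in $L^2(\Omega)$. It is bounded from $L^4(\Omega)$ into
$W^{2,4}(\Omega)\subset C^1(\overline\Omega)$, because the boundary condition gives
$\Delta_\Gamma z\in H^{1/2}(\Gamma)\subset L^4(\Gamma)$, so that the $L^4$ theory of
the Dirichlet problem applies.

If $\rho\in\cV$, then $y=K_u\rho$ satisfies $\cA\cT y+y=-(u\cdot\nabla\rho,0)$. Hence
$y_\Omega=-G(u\cdot\nabla\rho)$. For $\rho,p\in H^1(\Omega)$ and $v\in\cD$, we put
\begin{align*}
O(\rho,p)&:=\nabla\rho\times\nabla p,\\
O_v(\rho,p)&:=\nabla p\times\nabla G(v\cdot\nabla\rho)
-\nabla\rho\times\nabla G(v\cdot\nabla p).
\end{align*}
Both expressions are bilinear in $(\rho,p)$ and vanish for $p=\rho$. Let $u=\curl b$
with $b\in C_c^\infty(\Omega)^3$. Then
$\iO\zeta\,u\cdot\nabla p=\iO b\cdot(\nabla\zeta\times\nabla p)$ for
$\zeta,p\in H^1(\Omega)$. By \eqref{defK} and the symmetry of $G$, we find for
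$\rho\in\cV$ and $q\in\cH_0$ that
\begin{equation}\label{dual}
(K_u\rho,q)=\iO b\cdot O(\rho,\cN q),\qquad
([K_u,K_v]\rho,q)=\iO b\cdot O_v(\rho,\cN q).
\end{equation}
We denote by $\mathfrak L$ the linear span of all $K_u$ and $[K_u,K_v]$ with
$u,v\in\cD$.

\begin{lemma}\label{Span}
Let $\rho\in\cV$ be nonconstant. If $p\in H^1(\Omega)$ satisfies $O(\rho,p)=0$ and
$O_v(\rho,p)=0$ for all $v\in\cD$, then $\nabla p=\lambda\nabla\rho$ with a constant
$\lambda$. Consequently, the closure of $\mathfrak L\rho$ in $\cH_0$ contains every
$g$ with $Mg\in\cV_0$ and $\fa(Mg,\rho)=0$.
\end{lemma}

\begin{proof}
Let $G(x,y)$ be the distribution kernel of $G$. By symmetry, the difference
\[
G(x,y)-\frac{e^{-|x-y|/\sqrt{\tO}}}{4\pi\tO|x-y|}
\]
is annihilated by $1-\tO\Delta_x$ and by $1-\tO\Delta_y$. It therefore solves an
elliptic equation with constant coefficients in $\Omega\times\Omega$ and is real
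analytic there. Hence the matrix $H(x,y):=(\partial_{x_i}\partial_{y_j}G(x,y))$ is
analytic on the connected set $\{(x,y)\in\Omega\times\Omega:x\ne y\}$. For a unit
vector $e$, we have $4\pi\tO r^3H(x,x+re)\to I-3e\otimes e$ as $r\searrow0$. Thus
$\det H\ne0$ almost everywhere.

Take $v=\curl b$. Then $v\cdot\nabla\rho=\dv(b\times\nabla\rho)$, so that
$\nabla G(v\cdot\nabla\rho)(x)=-\iO H(x,y)(b\times\nabla\rho)(y)\,dy$ for
$x\notin\supp b$, and the same holds for $p$. Since $b$ is arbitrary, we infer that
\begin{equation}\label{kernel}
\nabla p(x)\times H(x,y)\bigl(\xi\times\nabla\rho(y)\bigr)
=\nabla\rho(x)\times H(x,y)\bigl(\xi\times\nabla p(y)\bigr)
\end{equation}
for almost all $(x,y)$ and all $\xi\in\R^3$. If $H$ is invertible and $a_1,a_2\ne0$,
then $H(\xi\times a_2)$ runs through a plane, so $a_1\times H(\xi\times a_2)\ne0$ for
some $\xi$.

The set $S:=\{\nabla\rho\ne0\}$ has positive measure, and
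$\nabla p=\lambda(x)\nabla\rho$ on $S$ because $O(\rho,p)=0$. Now \eqref{kernel}
gives $\lambda(x)=\lambda(y)$ for almost all $x,y\in S$. For $x\notin S$ and
$y\in S$, it gives $\nabla p(x)=0$. This proves the first claim.

If $q$ is orthogonal to $\mathfrak L\rho$, then $\cN q=\lambda P\rho$ by
\eqref{dual}. Hence $(g,q)=\fa(Mg,\cN q)=0$ for every $g$ as in the statement.
\end{proof}

Exact controllability requires a quantitative version of this lemma. It is based on
the following nondegeneracy property, which holds up to the boundary.

\begin{lemma}\label{Rank}
Let $\rho\in\cW$ be nonconstant and $x\in\overline\Omega$. Then the vectors
$\nabla G(v\cdot\nabla\rho)(x)$, $v\in\cD$, span a space of dimension at least two.
\end{lemma}

\begin{proof}
For $\xi\in\R^3$, there is a unique $\phi_\xi\in L^{4/3}(\Omega)$, linear in $\xi$,
such that $\xi\cdot\nabla Gg(x)=\iO\phi_\xi g$ for all $g\in L^4(\Omega)$. Taking
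$g=z-\tO\Delta z$ with $z\in C_c^\infty(\Omega\setminus\{x\})$, we see that
$\tO\Delta\phi_\xi=\phi_\xi$ in the connected set $\Omega\setminus\{x\}$. Thus
$\phi_\xi$ is analytic there.

We claim that $\phi_\xi\notin C^\infty(\overline\Omega)$ if $\xi\ne0$. Otherwise,
every $z\in C^\infty(\overline\Omega)$ that satisfies the boundary condition in
\eqref{defG} would obey
\[
|\xi\cdot\nabla z(x)|=\tO|\langle z,(\cA+\cT^{-1})\phi_\xi\rangle|\le C\|z\|_\cH .
\]
This is clearly false if $x\in\Omega$. If $x\in\Gamma$, note that each
$z_\Gamma\in C^\infty(\Gamma)$ is the trace of such a $z$ with arbitrarily small norm
in $L^2(\Omega)$. Hence
\[
z_\Gamma\mapsto\xi\cdot\nabla_\Gamma z_\Gamma(x)
+\xi\cdot\nu(x)\,(\Delta_\Gamma z_\Gamma-z_\Gamma/\tG)(x)
\]
would be bounded on $L^2(\Gamma)$. This is impossible for a nonzero distribution
supported at a point, and the claim follows.

Suppose that the lemma fails. Then there is a plane of vectors $\xi$ with
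$\iO\phi_\xi\,v\cdot\nabla\rho=0$ for all $v\in\cD$, whence
$\nabla\phi_\xi\times\nabla\rho=0$ almost everywhere. A basis of this plane gives
functions $\phi_1,\phi_2$, which are linearly independent by the claim. The product
$\nabla\phi_1\times\nabla\phi_2$ vanishes on a set of positive measure, and hence
identically. In a small open set where $\nabla\phi_1\ne0$, we thus have
$\phi_2=h(\phi_1)$ and
\[
\tO h''(\phi_1)|\nabla\phi_1|^2=h(\phi_1)-\phi_1h'(\phi_1).
\]
If $h''\equiv0$, then $\phi_2$ is a multiple of $\phi_1$, which is excluded. In a
smaller open set, $|\nabla\phi_1|$ and $\Delta\phi_1$ are therefore functions of
$\phi_1$. By the classification of isoparametric functions in $\R^3$ \cite{LC}, the
level sets of $\phi_1$ are pieces of parallel planes, coaxial cylinders or concentric
spheres.

Consequently, $\phi_1$ and $\phi_2$ are locally functions of the distance $r$ from a
plane, a line or a point. They span the solution space of $\tO(k''+jk'/r)=k$, with
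$j=0,1,2$, respectively. This space contains a nonzero entire function of $r^2$.
Thus some $\phi_\xi$ with $\xi\ne0$ agrees in an open set, and hence in all of
$\Omega\setminus\{x\}$, with a real analytic function on $\R^3$. This contradicts
the claim.
\end{proof}

Given $v_1,\dots,v_J\in\cD$, we write, for $\bu=(u_0,\dots,u_J)\in\cD^{J+1}$,
\[
\Theta_\rho\bu:=K_{u_0}\rho+\sum_{j=1}^J[K_{u_j},K_{v_j}]\rho .
\]

\begin{proposition}\label{Inverse}
For every $\rho_1\in\cM$, there are $v_1,\dots,v_J\in\cD$, a neighborhood of $\rho_1$
in $\cM$, and positive constants $C$, $C_k$, $c_k$ $(k\ge0)$ with the following
property. For each $\rho$ in this neighborhood and each $\delta\in(0,1)$, there is a
linear map $\cH_0\ni y\mapsto\bu\in\cD^{J+1}$ such that
\begin{align}
&\|\bu\|_{C^k(\overline\Omega)}\le C_k\delta^{-c_k}|y|
&&\text{for all }k\ge0,\label{cost}\\
&|\Theta_\rho\bu-y|\le C\delta\|y\|_\cY
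&&\text{if }y\in\cY_0\text{ and }(y,\cA\rho)=0.\label{accur}
\end{align}
\end{proposition}

\begin{proof}
We first estimate the adjoint of $\Theta_\rho$ from below and then regularize.

\step{First estimate}
Let $(v_j)$ be a dense sequence in $\cD$ for the uniform norm. By Lemma~\ref{Rank}
and the compactness of $\overline\Omega$, there is $J_0$ such that
$|\xi|\le C\sum_{j\le J_0}|\xi\times\nabla G(v_j\cdot\nabla\rho_1)(x)|$ for all
$\xi\in\R^3$ and $x\in\overline\Omega$. Since $\nabla\rho_1\in L^6(\Omega)^3$,
\begin{equation}\label{semi}
\|\nabla p\|_2\le C\sum_{j\le J_0}
\bigl(\|O_{v_j}(\rho_1,p)\|_2+\|\nabla G(v_j\cdot\nabla p)\|_3\bigr)
\quad\text{for }p\in H^1(\Omega).
\end{equation}
We claim that, for some $J$ and for $\rho=\rho_1$,
\begin{equation}\label{obs}
\|\nabla p\|_2\le C\Bigl(\|O(\rho,p)\|_1+\sum_{j\le J}\|O_{v_j}(\rho,p)\|_2\Bigr)
\quad\text{if }\iO\nabla p\cdot\nabla\rho_1=0 .
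\end{equation}
Otherwise, there are functions $p_J$ with this orthogonality property, with
$\iO p_J=0$ and $\|\nabla p_J\|_2=1$, for which the bracket is at most $1/J$. By
Lemma~\ref{Span}, every weak limit point of $(p_J)$ in $H^1(\Omega)$ is zero. The maps
$p\mapsto\nabla G(v_j\cdot\nabla p)$ are compact into $L^3(\Omega)^3$, so
\eqref{semi} gives a contradiction.

The bracket in \eqref{obs} is at most $C\|\rho\|_\cW\|\nabla p\|_2$. By bilinearity,
\eqref{obs} thus holds uniformly for $\rho$ near $\rho_1$ in $\cW$.

\step{Second estimate}
Fix such a $\rho$. For $q\in\cH_0$ and $p:=\cN q$, let
\[
\cO q:=\bigl(O(\rho,p),O_{v_1}(\rho,p),\dots,O_{v_J}(\rho,p)\bigr).
\]
Its entries are sums of products of two $H^1$ functions, so
$\|\cO q\|_{W^{1,3/2}(\Omega)}\le C|q|$. Choose $\lambda=O(|q|)$ such that
$\tilde p:=p-\lambda P\rho\in\cW_0$ satisfies the orthogonality condition in
\eqref{obs}. Replacing $p$ by $\tilde p$ does not change $\cO q$. The Poincar\'e and
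trace inequalities and \eqref{obs} give $\|\tilde p\|_\cH\le C\|\cO q\|_2$, while
$\|\tilde p\|_\cW\le C|q|$. For $y$ as in \eqref{accur}, we deduce from
Lemma~\ref{Basic} and interpolation that
\begin{equation}\label{holder}
(y,q)=(y,\cA\tilde p)=\langle\cA^\theta My,\cA^{1-\theta}\tilde p\rangle
\le C\|y\|_\cY\,\|\cO q\|_2^\theta\,|q|^{1-\theta}.
\end{equation}

\step{Regularization}
Put $\eps:=\delta^{1/\theta}$ and $\sigma:=\eps^6$. Let $S_\sigma$ be the operator
that sets a function to zero outside $\{x\in\Omega:\mathrm{dist}(x,\Gamma)>2\sigma\}$
and then convolves it with a standard mollifier of radius $\sigma$. Since
$W^{1,3/2}(\Omega)\subset L^3(\Omega)\cap H^{1/2}(\Omega)$, its adjoint satisfies
$\|h-S_\sigma^*h\|_2\le C\sigma^{1/6}\|h\|_{W^{1,3/2}(\Omega)}$.

Define $B:L^2(\Omega)^{3(J+1)}\to\cH_0$ by
$B\mathbf b:=\Theta_\rho\curl S_\sigma\mathbf b$. By \eqref{dual},
$B^*=S_\sigma^*\cO$, so $\|\cO q\|_2\le\|B^*q\|_2+C\eps|q|$. We set
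\[
q:=(BB^*+\eps^2)^{-1}y,\qquad \mathbf b:=B^*q,\qquad \bu:=\curl S_\sigma\mathbf b .
\]
Then $y-\Theta_\rho\bu=\eps^2q$ and $X^2:=\|\mathbf b\|_2^2+\eps^2|q|^2=(y,q)$. Hence
$X\le|y|/\eps$, which implies \eqref{cost}. If $y$ is as in \eqref{accur}, then
\eqref{holder} gives $X\le C\eps^{\theta-1}\|y\|_\cY$. Therefore
$\eps^2|q|\le\eps X\le C\delta\|y\|_\cY$.
\end{proof}

\section{Approximate tracking of subsolutions}\label{TRACK}

A \emph{strict subsolution} on $[0,T]$ is a function $\rb\in C^1([0,T];\cW)$ with
values in $\cM$ such that
\[
\rb(0)=\rho_0\qquad\text{and}\qquad\cE[\rb]<0\ \text{ on }[0,T].
\]
It is not required to satisfy any partial differential equation. We show that every
such path can be followed closely. For later use, we include a parameter.

\begin{proposition}\label{Track}
Let $\rb_\lambda$, $\lambda\in[-1,1]$, be strict subsolutions that depend continuously
on $\lambda$ in $C^1([0,T];\cW)$. Let $\uh\in\cX_\infty$ and $\eps>0$. Then there are
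solenoidal fields $w_\lambda\in C_c^\infty(Q)^3$, continuous in $\lambda$ with values
in $\cX$, such that the solutions $\rho_\lambda$ with velocities $\uh+w_\lambda$
satisfy
\[
\|\rho_\lambda(t)-\rb_\lambda(t)\|_*\le\eps\qquad\text{for all }t\in[0,T],\
\lambda\in[-1,1].
\]
\end{proposition}

\begin{proof}
We mostly omit $\lambda$; all estimates are uniform in $\lambda$. Decreasing $\eps$,
we may assume that $\|\rho-\rb(t)\|_\infty\le\eps$ implies
\begin{equation}\label{transv}
\|\rho\|_\infty\le r_0<1\qquad\text{and}\qquad\langle\cA\rb(t),\rho\rangle\ge c>0 .
\end{equation}
We extend $f'$ and $f_\Gamma'$ from $[-r_0,r_0]$ to bounded Lipschitz functions on
$\R$, so that $\Phi$ becomes bounded and Lipschitz on $\cH$. This does not affect the
states just described. In the first two steps, $\eta\in(0,1)$ is a small number of
which the constants are independent.

\step{Restoring the balance law}
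Take $\phi_i\in\cW_0$ with $\|\cA\phi_i\|_\cH=1$ and $\phi_i\to0$ weakly in $\cW$. Then
$\phi_i\to0$ strongly in $\cV$ and, by \eqref{agmon}, in the norm $\|\cdot\|_*$. Choose
a smooth function $\alpha(\lambda,t)$ with $|\alpha^2+\cE[\rb]|\le\eta/2$. Since
$\rb\,'$, $\cA\rb$ and $F(\rb)$ range in compact subsets of $\cH$, we have
$\cE[\rb+\alpha\phi_i]\to\cE[\rb]+\alpha^2$ uniformly. For large $i$, the functions
\[
\rho^a:=\rb+\alpha\phi_i,\qquad
y:=(\rho^a)'+A\rho^a+\Phi(\rho^a)-K_{\uh}\rho^a
\]
therefore satisfy
\begin{equation}\label{rhoa}
\|\rho^a-\rb\|_*+\|\rho^a-\rb\|_\cV\le\eta,\qquad
|y|+\|\rho^a\|_\cW\le C,\qquad|(y,\cA\rho^a)|\le\eta .
\end{equation}
We also choose $\tilde y(\lambda,t)$ with $|\tilde y-y|\le\eta$ such that $M\tilde y$
is continuous with values in $\cW_0$.

\step{A feedback law with values in $\mathfrak L$}
Operators in $\mathfrak L$ that reproduce $y$ accurately may have large norms and
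amplify errors. We therefore let them depend on the state. The set
\[
\cK:=\{(\lambda,t,\rho):\ \rho\in m+\cV_0,\ \|\rho-\rb_\lambda(t)\|_\infty\le\eps,\
\|\rho-\rb_\lambda(t)\|_\cV\le1\}
\]
is compact in $[-1,1]\times[0,T]\times\cH$. On it, we define the continuous functions
\[
z:=M^{-1}(\rb-m),\qquad
\gamma:=\frac{\langle\cA M\tilde y,\rho\rangle}{\langle\cA\rb,\rho\rangle},\qquad
g:=\tilde y-\gamma z .
\]
By Lemma~\ref{Basic}, $|A^\theta z|+\|z\|_*\le C$. On $\cK$, the state $\rho$ is
nonconstant by \eqref{transv}, and $\fa(Mg,\rho)=0$. By Lemma~\ref{Span}, each point of
$\cK$ has a neighborhood in $\cK$ in which $|L\rho-g|<\eta$ for a fixed
$L\in\mathfrak L$. A partition of unity yields a finite sum
$L(\lambda,t,\rho)=\sum_l\pi_l(\lambda,t,\rho)L_l$, with $L_l\in\mathfrak L$ and
Lipschitz functions $\pi_l:\R^2\times\cH\to[0,1]$, such that
$|L(\lambda,t,\rho)\rho-g|\le\eta$ on $\cK$. Let $\rho^b$ solve
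\[
(\rho^b)'+A\rho^b+\Phi(\rho^b)=K_{\uh}\rho^b+L(\lambda,t,\rho^b)\rho^b,
\qquad\rho^b(0)=\rho_0 .
\]
The nonlinearity is Lipschitz on bounded subsets of $\cH$ and has linear growth. Thus
$\rho^b$ exists on $[0,T]$, belongs to $H^1(0,T;\cH)\cap L^2(0,T;\cW)$, and is
continuous in $(\lambda,t)$ with values in $\cH$. It is also continuous in $t$ with
values in $\cV$ and in the norm $\|\cdot\|_*$.

As long as $(\lambda,t,\rho^b(t))\in\cK$, the difference $e:=\rho^b-\rho^a$ satisfies
\[
e'+Ae=-\gamma z+r,\qquad|r|\le C|e|+2\eta,\qquad
|\gamma|\le C|(\tilde y,\cA\rho^b)|\le C(\eta+|Ae|),
\]
where we used \eqref{rhoa}. We take the inner product with $Ae$. Since
$|(z,Ae)|\le C|e|^\theta|Ae|^{1-\theta}$, Young's inequality gives
\[
\frac d{dt}|A^{1/2}e|^2+|Ae|^2\le C(|e|^2+\eta^2).
\]
By Gronwall's lemma, $\|e(t)\|_\cV+\|\gamma\|_{L^2(0,t)}\le C\eta$. Duhamel's formula,
\eqref{agmon} and $\|z\|_*\le C$ then give $\|e(t)\|_*\le C\eta$. If $\eta$ is small
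enough, the trajectory therefore never leaves $\cK$, and
$\|\rho^b-\rb\|_*\le\eps/2$ on $[0,T]$. We fix such an $\eta$; the constants may now
depend on it.

\step{Realization by short pulses}
We can write
\[
L(t):=L(\lambda,t,\rho^b(t))=K_{u_0(t)}+\sum_{j=1}^J[K_{u_j(t)},K_{v_j}],
\]
with fixed $v_j\in\cD$ and with $u_j$ continuous in $(\lambda,t)$ and valued in a
finite-dimensional subspace of $\cD$. Choose
$\alpha_0,\alpha_j,\beta_j\in C_c^\infty(0,1)$ with $\int\alpha_0=1$ and
$\int\alpha_j'\beta_j=1$, where the pairs $(\alpha_j,\beta_j)$, $1\le j\le J$, are
supported in disjoint intervals. Let $T/h$ be an integer, $t_k:=kh$, and $0<d<h$. For
$0\le s\le1$ and $0\le k<T/h$, we put
\[
w(t_k+ds):=\frac1d\Bigl(h\,\alpha_0(s)u_0(t_k)
+\sqrt h\sum_{j=1}^J\bigl(\alpha_j'(s)u_j(t_k)+\beta_j'(s)v_j\bigr)\Bigr),
\]
and we set $w:=0$ at all other times. In the operator norm, this choice gives
\begin{equation}\label{area}
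\int_{t_k}^{t_k+d}K_{w(s)}\,ds
+\int_{t_k}^{t_k+d}\!\int_{t_k}^sK_{w(s)}K_{w(\sigma)}\,d\sigma\,ds
=hL(t_k)+O(h^{3/2}).
\end{equation}

Let $\rho$ be the solution with velocity $\uh+w$, and now put $e:=\rho-\rho^b$. We
argue on the maximal initial interval on which $\|e\|_*\le\eps/2$. The contribution of
the $k$th pulse to Duhamel's formula is
\[
I_k(t):=\int_{t_k}^{\min\{t,t_k+d\}}E(t-s)K_{w(s)}\rho(s)\,ds,\qquad t\ge t_k .
\]
By \eqref{Kest}, $\|I_k(t)\|_*\le C\sqrt h$. For $s\in[t_k,t_k+d]$, we have in $\cH$
\[
\rho(s)=m+E(s-t_k)(\rho(t_k)-m)+I_k(s)+O(d).
\]
Each $K_u$ is compact in $\cH_0$ by \eqref{Kest}, and $E(s)$ is self-adjoint. Hence
$(E(s)-I)K_u$ and $K_u(E(s)-I)$ tend to zero in norm as $s\searrow0$. It follows that
\[
I_k(t)=\int_{t_k}^tK_{w(s)}\bigl(\rho(t_k)+I_k(s)\bigr)\,ds+o(1)
\quad\text{for }t\in[t_k,t_k+d],
\]
where $o(1)\to0$ in $\cH$ as $d\searrow0$, uniformly in all other variables. We choose
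$d=d(h)$ so that this remainder is at most $h^{3/2}$. Iterating the identity once and
using \eqref{area}, we obtain
\[
I_k(t_k+d)=hL(t_k)\rho(t_k)+O(h^{3/2})\quad\text{in }\cH .
\]

We now subtract the Duhamel formulas for $\rho(t)$ and $\rho^b(t)$. The pulses with
$t-2h<t_k\le t$ contribute $O(\sqrt h)$ in $\|\cdot\|_*$. For the earlier ones, we use
$I_k(t)=E(t-t_k-d)I_k(t_k+d)$ and \eqref{agmon}. Moreover,
\[
\Bigl\|\,h\sum_{t_k\le t-2h}E(t-t_k-d)L(t_k)\rho^b(t_k)
-\int_0^tE(t-s)L(s)\rho^b(s)\,ds\Bigr\|_*\to0
\]
uniformly as $h\searrow0$. Indeed, $L\rho^b$ is uniformly continuous in $\cH$, and
$E(s)$, as an operator from $|\cdot|$ to $\|\cdot\|_*$, is continuous for $s>0$ with the
integrable bound $Cs^{-3/4}$. Altogether, with $\eps_h\to0$ as $h\searrow0$,
\[
\|e(t)\|_*\le\eps_h+C\int_0^t\frac{\|e(s)\|_*}{(t-s)^{3/4}}\,ds
+Ch\sum_{t_k\le t-2h}\frac{\|e(t_k)\|_*}{(t-t_k)^{3/4}} .
\]
Choose $\Lambda$ with $C\int_0^\infty s^{-3/4}\exp(-\Lambda s)\,ds\le1/4$. Multiplying by
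$\exp(-\Lambda t)$ and taking the supremum in $t$, we find
$\|e(t)\|_*\le2\exp(\Lambda T)\eps_h$. For small $h$ this is less than $\eps/2$, so the
maximal interval is $[0,T]$. The proof is complete.
\end{proof}

\section{Exact attainment of the final state}\label{EXACT}

In this section, $\rho_1$, $\rh$ and $\uh$ are as in Definition~\ref{Compat}. We fix
$\kappa>0$ with $\|\rh(t)\|_\infty\le1-2\kappa$ on $[T_0,T]$, and put
\[
n:=\cA\rho_1/|\cA\rho_1| .
\]
By \eqref{flat} at $t=T$, we have $A\rho_1\in\cY_0$, and hence $n\in\cY_0$. The next
lemma shows that a small error can be almost entirely removed, except for its
component along $n$.

\begin{lemma}\label{Step}
There are $N\ge1$ and $\delta_0>0$ with the following property. For
$0<\delta\le\delta_0$ and $e_0\in\cH_0$ with $|e_0|\le\delta^N$, there is a solenoidal
field $w\in C_c^\infty(\Omega\times(T-\delta,T-\delta/2))^3$, continuous in $e_0$ with
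values in $\cX$, such that
\begin{equation}\label{wsize}
\|w\|_\infty\le1,\qquad\|w\|_{C^k(\overline Q)}\le C_k\delta^{-N_k}|e_0|^{1/2}
\quad\text{for all }k\ge0 .
\end{equation}
If $\rho=\rh+e$ solves \eqref{abs} on $[T-\delta,T-\delta/2]$ with $u=\uh+w$,
$e(T-\delta)=e_0$ and $\|e\|_\infty\le\kappa$, then
\begin{equation}\label{onestep}
|e(T-\delta/2)-(e_0,n)n|\le C\delta^\theta|e_0|+C_\ell\delta^\ell
\qquad\text{for every }\ell\in\mathbb N .
\end{equation}
The constants $C$, $C_k$, $N_k$, $C_\ell$ are independent of $\delta$ and $e_0$.
\end{lemma}

\begin{proof}
We write $\eps:=|e_0|$, $t_*:=T-\delta/2$, $\rho_*:=\rh(t_*)$, and
$n_*:=\cA\rho_*/|\cA\rho_*|=n+O(\delta)$.

\step{Choice of the velocity}
Put
\[
y_0:=E(\delta/2)e_0,\qquad y:=\frac{(y_0,n_*)}{(n,n_*)}\,n-y_0 .
\]
Then $(y,\cA\rho_*)=0$, $|y|\le C\eps$ and $\|y\|_\cY\le C\delta^{-1/2}\eps$. Let $\bu$
be given by Proposition~\ref{Inverse} for $\rho_*$, $\delta$ and $y$. Since
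$(y_0,n)=(e_0,E(\delta/2)n)$ and $|E(\delta/2)n-n|\le C\delta^\theta$, we have
\begin{equation}\label{aim}
|y_0+\Theta_{\rho_*}\bu-(e_0,n)n|\le C\delta^\theta\eps .
\end{equation}
With $c_0$ from \eqref{cost}, we set
\[
\Lambda:=\delta^{-c_0},\qquad d:=(\delta\Lambda^{-2})^{1/\theta},\qquad
\omega:=d^{-2},\qquad a:=\Lambda(\eps\omega/d)^{1/2}.
\]
Thus $\|\bu\|_\infty\le C\Lambda\eps$, $\Lambda^2d^\theta=\delta$ and
$a^2/\omega=\Lambda^2\eps/d$. We choose $N$ so large that $\eps\le\delta^N$ implies
$a\le\delta$.

Let $\chi_0\in C_c^\infty(-1,0)$ satisfy $\int\chi_0^2=1$, and put
$\chi(t):=d^{-1/2}\chi_0((t-t_*)/d)$. We complexify all spaces and linear operators. For
$1\le j\le J$, we define
\[
U_j:=\sqrt{j/2}\,\bigl(\eps^{1/2}v_j-\ii\,\eps^{-1/2}u_j\bigr),\qquad
U_{-j}:=\overline{U_j},
\]
with $U_j:=0$ if $\eps=0$. The real field
\[
w:=\chi^2u_0+\tilde w,\qquad
\tilde w:=\chi\,\omega^{1/2}\sum_{0<|j|\le J}\exp(\ii j\omega t)\,U_j,
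\]
is continuous in $e_0$ and satisfies $\|w\|_\infty+\|\tilde w\|_\infty\le Ca$. By
\eqref{cost}, it obeys \eqref{wsize} if $\delta_0$ is small. A direct computation gives
\begin{equation}\label{reson}
\sum_{0<|j|\le J}\frac1{\ii j}K_{U_{-j}}K_{U_j}=\sum_{j=1}^J[K_{u_j},K_{v_j}] .
\end{equation}

\step{The linear response}
Put $\Phi'(\rh)z:=M^{-1}P(f''(\rh)z_\Omega,f_\Gamma''(\rh)z_\Gamma)$ and
$B:=\Phi'(\rh)-K_{\uh}$. The operator $B(t)$ is bounded in $\cH_0$ and smooth in $t$. Let
$z$ vanish for $t\le t_*-d$ and solve
\[
z'+Az+Bz=K_{\tilde w}\rh=\sum_j\exp(\ii j\omega t)\,g_j,\qquad
g_j:=\chi\,\omega^{1/2}K_{U_j}\rh .
\]
By \eqref{Kest}, $\|\partial_t^kg_j\|_\cY\le C_kad^{-k}$. With
$R_j:=(\ii j\omega+A)^{-1}$, whose norm is at most $1/\omega$, we define
\[
z_{j,0}:=R_jg_j,\qquad z_{j,l+1}:=-R_j(z_{j,l}'+Bz_{j,l}).
\]
These functions have compact support in $(t_*-d,t_*)$. Since $(\omega d)^{-1}=d$,
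induction gives $|\partial_t^kz_{j,l}|\le C_{k,l}\,a\omega^{-1}d^{\,l-k}$. The sum
$\sum_j\sum_{l\le\ell}\exp(\ii j\omega t)z_{j,l}$ solves the equation for $z$ up to the
residual $\sum_j\exp(\ii j\omega t)(z_{j,\ell}'+Bz_{j,\ell})$. By Gronwall's lemma, it
differs from $z$ by at most $C_\ell a\omega^{-1}d^\ell$. Furthermore,
$\ii j\omega R_jg_j=g_j-AR_jg_j$ and $|AR_jg_j|\le\omega^{-\theta}|A^\theta g_j|$. We
conclude that
\begin{equation}\label{zest}
|z(t_*)|\le C_\ell\delta^\ell,\qquad
\Bigl|z-\sum_j\frac{\exp(\ii j\omega t)}{\ii j\omega}\,g_j\Bigr|
\le C\,\frac a\omega\,d^{2\theta},\qquad|z|\le C\,\frac a\omega .
\end{equation}
Duhamel's formula and \eqref{agmon} also give $\|z\|_\infty\le Cad^{1/4}\le\kappa$.

\step{The quadratic response}
Let $\widehat r$ be the residual in \eqref{flat}. The function $\zeta:=e-z$ solves
$\zeta'+A\zeta=h+r$ with $\zeta(T-\delta)=e_0$, where
\begin{align*}
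h&:=K_{\tilde w}z+\chi^2K_{u_0}(\rh+z),\\
r&:=K_{\uh+w}\zeta-\bigl(\Phi(\rho)-\Phi(\rh+z)\bigr)
-\bigl(\Phi(\rh+z)-\Phi(\rh)-\Phi'(\rh)z\bigr)-\widehat r .
\end{align*}
Both $h$ and $z$ vanish for $t\le t_*-d$, and
\begin{gather*}
\|h\|_\cY\le C\Lambda^2\eps/d,\qquad
|r|\le C|\zeta|+C\|z\|_\infty|z|+C_\ell\delta^\ell,\\
\|z\|_\infty|z|\le Cd^{1/4}\Lambda^2\eps/d .
\end{gather*}
Gronwall's lemma gives $|\zeta|\le C\eps+C_\ell\delta^\ell$ up to time $t_*-d$, and
$|\zeta|\le C\Lambda^2\eps+C_\ell\delta^\ell$ afterwards. Hence
$\int_{T-\delta}^{t_*}|r|\,dt\le C\delta\eps+C_\ell\delta^\ell$. By \eqref{frac},
$|(E(t_*-t)-I)h(t)|\le Cd^\theta\|h(t)\|_\cY$. Duhamel's formula thus yields
\begin{equation}\label{zeta}
\Bigl|\zeta(t_*)-y_0-\int_{t_*-d}^{t_*}h\,dt\Bigr|\le C\delta\eps+C_\ell\delta^\ell .
\end{equation}
By \eqref{zest}, the integral of $h$ equals
\[
\int\chi^2\Bigl(K_{u_0}\rh+\sum_{j,l}
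\frac{\exp(\ii(j+l)\omega t)}{\ii j}K_{U_l}K_{U_j}\rh\Bigr)dt
+O(d^{2\theta}\Lambda^2\eps).
\]
Replacing $\rh$ by $\rho_*$ causes an error $O(d\Lambda^2\eps)$. For $j+l\ne0$, an
integration by parts gives $\int\chi^2\exp(\ii(j+l)\omega t)\,dt=O(d)$. In view of
\eqref{reson}, we obtain $\int h\,dt=\Theta_{\rho_*}\bu+O(\delta\eps)$. Together with
\eqref{aim}, \eqref{zest} and \eqref{zeta}, this proves \eqref{onestep}.
\end{proof}

\begin{theorem}\label{Principle}
Let $\rho_1\in\cM$ be compatible with $\uh\in\cX_\infty$, and let $\rb$ be a strict
subsolution with $\rb(T)=\rho_1$. For every $\eps>0$, there is $u\in\cX_\infty$ such
that the associated solution satisfies
\[
\rho(T)=\rho_1\qquad\text{and}\qquad\max_{\overline Q}|\rho-\rb|\le\eps .
\]
Moreover, $u-\uh$ vanishes to infinite order on $\Sigma$, at $t=0$ and at $t=T$.
\end{theorem}

\begin{proof}
We may assume that $\eps\le\kappa$. Put $\delta_k:=2^{-k}$, $t_k:=T-\delta_k$ and
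$b_k:=\delta_k^N/2$ for $k\ge k_0$, where $k_0$ is large. We construct velocities that
depend on a parameter $\lambda$. For the associated solutions, we write
\[
e:=\rho-\rh,\qquad e_k:=e(t_k),\qquad \eta_k:=(e_k,n),\qquad e_k^\perp:=e_k-\eta_kn .
\]

\step{The first time interval}
Fix $\tilde n\in\cW_0$ with $|\tilde n-n|\le1/4$. For large $k_0$, the functions
\[
\rb_\lambda(t):=\rb(tT/t_{k_0})
+\frac t{t_{k_0}}\bigl(\rh(t_{k_0})-\rho_1+2\lambda b_{k_0}\tilde n\bigr),
\qquad\lambda\in[-1,1],
\]
are strict subsolutions on $[0,t_{k_0}]$. We apply Proposition~\ref{Track} on this
interval with sufficiently high accuracy. This gives a continuous family of velocities
for which $|\rho-\rb|\le\eps$ pointwise up to time $t_{k_0}$, and
\begin{equation}\label{start}
|e_{k_0}-2\lambda b_{k_0}n|\le b_{k_0},\qquad\|e_{k_0}\|_*\le\eps/4 .
\end{equation}

After time $t_{k_0}$, we only use velocities $\uh+w$ with $\|w\|_\infty\le1$. As long as
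$\|e\|_\infty\le\kappa$, we then have $|e'+Ae|\le C$, with $C$ independent of $k_0$. By
\eqref{agmon}, $\|e(t)\|_*\le\eps/4+C\delta_{k_0}^{1/4}\le\eps/2$ for large $k_0$. Hence
the condition $\|e\|_\infty\le\kappa$ of Lemma~\ref{Step} never fails. For large $k_0$,
we also get $|\rho-\rb|\le\eps$ pointwise after time $t_{k_0}$.

\step{Choice of the parameter}
We define nested compact intervals $\mathcal J_k\subset[-1,1]$ with the following
properties. For $\lambda\in\mathcal J_k$, the velocity is defined up to time $t_k$ and is
continuous in $\lambda$; we have $|\eta_k|\le b_k$ and $|e_k^\perp|\le b_k$; and $\eta_k$
takes the values $-b_k$ and $b_k$ at the two endpoints. Since $e_k$ is continuous in
$\lambda$ by Theorem~\ref{WP}, the interval $\mathcal J_{k_0}$ exists by \eqref{start}.

Given $\mathcal J_k$, we have $|e_k|\le\delta_k^N$ on it. On $[t_k,t_{k+1}]$ we use the
velocity of Lemma~\ref{Step} with $\delta=\delta_k$ and $e_0=e_k$. If $k_0$ is large,
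\eqref{onestep} gives
\[
|e_{k+1}-\eta_kn|\le C\delta_k^{N+\theta}\le b_{k+1}.
\]
Thus $|e_{k+1}^\perp|\le b_{k+1}$ on $\mathcal J_k$. At the endpoints, $\eta_{k+1}$ has
opposite signs and modulus at least $b_k-b_{k+1}\ge b_{k+1}$. The intermediate value
theorem provides $\mathcal J_{k+1}$. We now fix $\lambda\in\bigcap_k\mathcal J_k$. This
defines a smooth velocity $u$ on $\overline\Omega\times[0,T)$ for which
$|e_k|\le\delta_k^N$ for all $k\ge k_0$.

\step{Smoothness at the final time}
Suppose that $|e_k|=O(\delta_k^s)$ for some $s>0$. By \eqref{onestep},
$|e_{k+1}^\perp|+|\eta_{k+1}-\eta_k|=O(\delta_k^{s+\theta})$. Since $\eta_k\to0$,
summation gives $|e_k|=O(\delta_k^{s+\theta})$. Hence $|e_k|=O(\delta_k^s)$ for every
$s$. By \eqref{wsize}, all derivatives of $u-\uh$ tend uniformly to zero as
$t\nearrow T$. Therefore $u\in\cX_\infty$, and $\rho(T)=\lim_k(\rh(t_k)+e_k)=\rho_1$.
The remaining assertions follow from the supports of the fields used.
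\end{proof}

\section{The controllability problem}\label{MAIN}

It remains to construct strict subsolutions. For $y,z\in\cW_0$, an integration by parts
shows that
\begin{align}
\fb(y,z):=(y,\cA z)={}&\langle y,z\rangle+\tO\iO\nabla y\cdot\nabla z
+\tG\iG\nabla_\Gamma y\cdot\nabla_\Gamma z\notag\\
&+(\tG-\tO)\iG y\,\partial_\nu z .\label{formb}
\end{align}
If $\tO\ne\tG$, this form is not symmetric. Small fast loops can then make the left-hand
side of the balance law as negative as we please, which leads to our first main result.

\begin{theorem}\label{Main1}
Assume {\rm (A1)--(A3)} and $\tO\ne\tG$, and let $T>0$ be arbitrary. Let $\rho_1\in\cM$ be
compatible with $\uh\in\cX_\infty$, and let $\rho_Q\in C^0(\overline Q)$ satisfy
\[
\|\rho_Q\|_\infty\le1,\qquad\mean\rho_Q(t)=m\ \text{ for all }t,\qquad
\rho_Q(0)=\rho_0,\qquad\rho_Q(T)=\rho_1 .
\]
Then, for every $\eps>0$, there is $u\in\cX_\infty$, with $u=\uh$ on $\Sigma$, such that
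the solution to \eqref{s1}--\eqref{s5} satisfies
\[
\rho(T)=\rho_1\qquad\text{and}\qquad\max_{\overline Q}|\rho-\rho_Q|\le\eps .
\]
In particular, the nonconstant states that can be reached at time $T$ with a smooth
velocity are precisely the compatible ones, whatever $\rho_0\in\cM$ and $T$ are.
\end{theorem}

\begin{proof}
By Theorem~\ref{Principle} and Remark~\ref{RemCompat}, it suffices to approximate $\rho_Q$
uniformly by strict subsolutions that end at $\rho_1$.

We first approximate $\rho_Q$ by a polygonal path in $\cM$ from $\rho_0$ to $\rho_1$; the
point $m$ is avoided by moving the interior vertices slightly. By density, there is
$y\in\cW_0$ with $(y,\cA\rho_0)+\Psi(\rho_0)<0$. We let the path begin with a very short
segment of velocity $y$, and we round off the corners. This gives a finite-dimensional
space $Z\subset\cW_0$ and a path $\rho^0\in C^1([0,T];m+Z)$ in $\cM$ from $\rho_0$ to
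$\rho_1$. It is uniformly close to $\rho_Q$, and $\cE[\rho^0]<0$ on some interval
$[0,t_0]$.

The space $Z':=\{y\in\cW_0:\fb(y,z)=0\text{ for all }z\in Z\}$ has finite codimension. The
skew part of $\fb$ is a nonzero multiple of $\iG(y\,\partial_\nu z-z\,\partial_\nu y)$. It
has infinite rank, so it is nonzero on some pair $\phi,\psi\in Z'$. We add to $\phi$ and
$\psi$ large multiples of two linearly independent functions in
$Z'\cap C_c^\infty(\Omega)$. By \eqref{formb}, this leaves the skew part unchanged and makes
the symmetric part positive definite on the plane spanned by $\phi$ and $\psi$. After a
change of basis in this plane,
\[
\fb(\phi,\phi)=\fb(\psi,\psi)=1,\qquad\fb(\phi,\psi)=-\fb(\psi,\phi)=:\varpi>0 .
\]
The loop $z(s):=\phi\cos s+\psi\sin s$ then satisfies $\fb(z'(s),z(s))=-\varpi$ for all $s$.

The same device as at the initial time allows us to assume that $\rho^0$ was chosen with
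$\cE[\rho^0]<0$ on $[T-t_0,T]$ as well: we let the polygon end with a very short segment
whose velocity $y_1\in\cW_0$ satisfies $(y_1,\cA\rho_1)+\Psi(\rho_1)<0$. Take
$\chi\in C^1[0,T]$ with $\chi(0)=\chi(T)=0$ and $\chi=1$ on $[t_0,T-t_0]$, and set
\[
\rb(t):=\rho^0(t)+r\chi(t)z(\omega t),\qquad r,\omega>0 .
\]
Since $z'$ takes its values in $Z'$, we obtain
\[
\cE[\rb]=\cE[\rho^0]+O(r)-\varpi\,\omega\,r^2\chi^2,
\]
where $O(r)$ is uniform in $t$ and $\omega$. For small $r$, the path $\rb$ lies in $\cM$, is
uniformly close to $\rho^0$, and satisfies $\cE[\rb]<0$ on $[0,t_0]\cup[T-t_0,T]$ for every
$\omega$. If $\omega$ is then chosen large, $\cE[\rb]<0$ on all of $[0,T]$.
\end{proof}

Now let $\tO=\tG$. Then $\fb$ is an inner product, the functional \eqref{defI} is
$\cI(\rho)=\frac12\fb(\rho-m,\rho-m)$, and $\cE[\rho]=\frac d{dt}\cI(\rho)+\Psi(\rho)$. We
define the largest possible growth rate at the level $r>0$ by
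\[
\mathsf g(r):=\sup\{-\Psi(\rho):\ \rho\in\cM,\ \cI(\rho)=r\}.
\]
We call a continuous, piecewise $C^1$ function $r:[0,T]\to(0,\infty)$ \emph{admissible} if
$r(0)=\cI(\rho_0)$ and $r'<\mathsf g(r)$ on $[0,T]$, for both one-sided derivatives.
Finally, we put
\[
R(T):=\sup\{r(T):\ r\text{ is admissible}\}.
\]

\begin{theorem}\label{Main2}
Assume {\rm (A1)--(A3)} and $\tO=\tG$. Then $R(T)\in(0,+\infty]$, and the following holds.
\begin{itemize}
\item[\rm(i)] For every $u\in\cX$, the solution satisfies $\cI(\rho(T))\le R(T)$.
\item[\rm(ii)] For every compatible $\rho_1\in\cM$ with $\cI(\rho_1)<R(T)$, there is
$u\in\cX_\infty$ such that $\rho(T)=\rho_1$.
\end{itemize}
\end{theorem}

\begin{proof}
We have $\Psi(m+s(\rho_0-m))=s\langle F(m),\cA\rho_0\rangle+O(s^2)$ for $s$ in a
neighborhood of $[0,1]$. Choosing the favorable sign of $s$ when $|s|$ is small, we find
$\mathsf g(r)\ge-Cr$ for $0<r\le\cI(\rho_0)$. Hence
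$r_*(t):=\cI(\rho_0)\exp(-2Ct)$ is admissible, and $R(T)>0$.

\step{Necessity}
If $\cI(\rho(T))\le r_*(T)$, there is nothing to prove. Otherwise, let $t_0$ be the last
time at which $\cI(\rho)=r_*$. On $[t_0,T]$, we have $\cI(\rho)\ge c>0$. There we put
\[
k(t):=1-\eps\bigl(\exp(\Lambda(t-t_0))-1\bigr),\qquad\rho_\eps:=m+k(\rho-m).
\]
The solution is bounded in $\cW$ and separated from $\pm1$. Hence
$|\Psi(\rho_\eps)-k^2\Psi(\rho)|\le C(1-k)$ as long as $k\ge1/2$. By \eqref{balance},
\[
\frac d{dt}\cI(\rho_\eps)+\Psi(\rho_\eps)
=2kk'\cI(\rho)+\Psi(\rho_\eps)-k^2\Psi(\rho)
\le\eps\exp(\Lambda(t-t_0))(C-c\Lambda).
\]
We fix $\Lambda>C/c$. For small $\eps$, the function equal to $r_*$ before $t_0$ and to
$\cI(\rho_\eps)$ afterwards is admissible. Letting $\eps\searrow0$ proves (i).

\step{The level sets of $\cI$ are connected}
Let $m+z_0$ and $m+z_1$ belong to $\cM$ and have the same level $r$. Take three rapidly
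oscillating functions with zero mean and disjoint supports in $\Omega$. A suitable linear
combination $\phi$ of them is $\fb$-orthogonal to $z_0$ and $z_1$, satisfies
$\fb(\phi,\phi)=2r$, and has arbitrarily small uniform norm. The arcs
$m+z_i\cos s+\phi\sin s$, $0\le s\le\pi/2$, then lie in $\cM$, stay at the level $r$, and
meet at $m+\phi$.

\step{Sufficiency}
Choose an admissible $r$ with $r(T)>\cI(\rho_1)$. For each $t_0\in[0,T]$, there is
$\sigma\in\cM$ with $\cI(\sigma)=r(t_0)$ and $r'(t_0\pm)+\Psi(\sigma)<0$. The arc
$t\mapsto m+(r(t)/r(t_0))^{1/2}(\sigma-m)$ lies in $\cM$ and satisfies $\cE<0$ near $t_0$.
By compactness, $[0,T]$ splits into finitely many closed intervals, each carrying such an
arc of class $C^1$.

We join $\rho_0$ to the first arc, and each arc to the next, within level sets of $\cI$.
From the end of the last arc, we move straight towards $m$ until the level $\cI(\rho_1)$ is
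reached, and then within this level set to $\rho_1$. Time is held fixed on all these
additional pieces. The result is a piecewise $C^1$ curve
$(\gamma,t):[0,1]\to\cM\times[0,T]$ from $(\rho_0,0)$ to $(\rho_1,T)$, with $t$
nondecreasing. The quantity
\begin{equation}\label{param}
\frac d{ds}\cI(\gamma)+\Psi(\gamma)\frac{dt}{ds}
\end{equation}
vanishes on the connecting pieces that lie in level sets, and it is at most $-c<0$ on the
others.

Choose $k\in C^1[0,1]$ with $k(0)=k(1)=0$ and $k'<0$ on the former pieces. If we replace
$\gamma$ by $m+(1+\eps k)(\gamma-m)$ with $\eps>0$ small, \eqref{param} becomes negative
everywhere. It remains so if we replace $t(s)$ by $(1-\eps')t(s)+\eps'Ts$ with
$\eps'>0$ small. We can now use $t$ as the parameter and obtain a piecewise $C^1$ path with
$\cE<0$. Since $\cE$ is affine in the time derivative, the corners can be rounded off without
losing this inequality. Theorem~\ref{Principle} then gives (ii).
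\end{proof}

\begin{remark}
The obstruction in Theorem~\ref{Main2} is effective if $f_\Gamma'-f'$ is bounded, for
instance if both potentials are of the form \eqref{flog} with the same $c_1$. Indeed,
\[
\Psi(\rho)=\|\cA\rho\|_\cH^2+\iO f''(\rho)|\nabla\rho|^2
+\iG f_\Gamma''(\rho)|\nabla_\Gamma\rho|^2+\iG(f_\Gamma'-f')(\rho)\,\partial_\nu\rho ,
\]
so that $\mathsf g(r)\le C(1+r)$. Hence $R(T)<\infty$, and $R(T)\to\cI(\rho_0)$ as
$T\searrow0$. On the other hand, $\cI$ is unbounded on the compatible states. For such
potentials, global exact controllability thus holds if and only if $\tO\ne\tG$.
\end{remark}

\begin{remark}
Theorem~\ref{Main2} also gives the minimal control time. Scaling about $m$ shows that
$\mathsf g$ is lower semicontinuous. Suppose that $\rho_1$ is compatible, that
$\cI(\rho_1)\ge\cI(\rho_0)$, and that $\mathsf g>0$ on $[\cI(\rho_0),\cI(\rho_1)]$. Near this
interval, $\mathsf g$ is an increasing limit of positive continuous functions. It follows
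that the infimum of the times $T$ for which (EC) is solvable equals
\[
\int_{\cI(\rho_0)}^{\cI(\rho_1)}\frac{dr}{\mathsf g(r)} .
\]
\end{remark}

We finally return to the optimal control problem of \cite{CGS2}. The four terms of its cost
functional that involve the order parameter form a nonnegative continuous functional $J_0$ of
$(\rho,\rho(T))\in L^2(0,T;\cH)\times\cH$. Put
$\cK_m:=\{y\in m+\cH_0:\|y\|_\infty\le1\}$.

\begin{corollary}\label{Cheap}
Assume {\rm (A1)--(A3)} and $\tO\ne\tG$. For every nonnegative continuous functional $J_0$ on
$L^2(0,T;\cH)\times\cH$,
\[
\lim_{\beta\searrow0}\ \inf_{u\in\cX}
\Bigl(J_0(\rho,\rho(T))+\frac\beta2\int_Q|u|^2\Bigr)
=\inf\bigl\{J_0(y,z):\ y\in L^2(0,T;\cK_m),\ z\in\cK_m\bigr\}.
\]
\end{corollary}

\begin{proof}
Every pair $(\rho,\rho(T))$ belongs to $L^2(0,T;\cK_m)\times\cK_m$. Conversely, $\cM$ is dense
in $\cK_m$ for the norm of $\cH$, since the trace of a function can be prescribed by changing
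it in a thin boundary layer. By Remark~\ref{RemCompat}, any $z\in\cK_m$ is thus a limit of
compatible states $\rho_1$. For each of them, any $y\in L^2(0,T;\cK_m)$ is a limit of functions
$\rho_Q$ as in Theorem~\ref{Main1}, because the conditions at $t=0$ and $t=T$ can be met by
changes on short time intervals. By that theorem, the attainable pairs are dense in
$L^2(0,T;\cK_m)\times\cK_m$, and the assertion follows.
\end{proof}

\end{document}
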